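# Properness of the log F-functional from the spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Zhu proved that the log $F$-functional is coercive if there is a conic Kähler–Einstein metric and no holomorphic vector field is tangent to the divisor. We give a short proof that uses only bounded potentials. Concavity of the Monge–Ampère energy turns the spectral gap of the Laplacian into a sharp inequality for potentials of small energy, and one geodesic makes that inequality global. The proof needs no flow, continuity method, Schauder theory, finite-energy space, regularity of minimizers or uniqueness theorem.

## 1. Introduction

Let $M$ be a Fano manifold of dimension $n$, let $\omega_0\in2\pi c_1(M)$ be a Kähler form with Ricci potential $h_0$, and put $V=\int\omega_0^n$. Let $D=\{S=0\}$ be a smooth divisor in the class $\lambda c_1(M)$, $\lambda>0$. We measure $S$ by a Hermitian metric of curvature $\lambda\omega_0$. Fix $\beta\in(0,1)$ with $\mu:=1-(1-\beta)\lambda>0$, and put $M^\circ=M\setminus D$.

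For a Kähler potential $\psi$, the log $F$-functional is
$$F_{\omega_0,\mu}(\psi)=J_{\omega_0}(\psi)-\frac1V\int\psi\,\omega_0^n-\frac1\mu\log\Big(\frac1V\int |S|^{2\beta-2}e^{h_0-\mu\psi}\omega_0^n\Big).$$
Here and below $I_{\omega_0}$ and $J_{\omega_0}$ are Aubin's functionals. (Formula (0.1) of [TZ15] misprints the weight as $|S|^{-2\beta}$. The weight above is the one used in the body of that paper.)

A *conic Kähler–Einstein metric* of angle $2\pi\beta$ is a Kähler metric $\omega=\omega_0+i\partial\bar\partial\phi$ on $M^\circ$, with $\phi\in C^0(M)\cap C^\infty(M^\circ)$, that has two properties. First, in coordinates with $D=\{z_1=0\}$ it is uniformly equivalent to $|z_1|^{2\beta-2}|dz_1|^2+\sum_{k>1}|dz_k|^2$. Second, $\operatorname{Ric}\omega=\mu\omega+2\pi(1-\beta)[D]$. After adding a constant to $\phi$, this equation reads
$$\omega^n=|S|^{2\beta-2}e^{h_0-\mu\phi}\,\omega_0^n.\tag{1}$$
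No further regularity along $D$ will be used.

**Theorem 1** ([TZ15, Theorem 0.1]). *Suppose that no nonzero holomorphic vector field on $M$ is tangent to $D$, and that a conic Kähler–Einstein metric $\omega$ of angle $2\pi\beta$ exists. Then there are $\delta,C>0$ such that*
$$F_{\omega_0,\mu}(\psi)\ge\delta I_{\omega_0}(\psi)-C$$
*for all $\psi\in C^\infty(M)$ with $\omega_0+i\partial\bar\partial\psi>0$.*

### Previous proofs

The smooth case is due to Tian [Ti97], Tian–Zhu [TZ00] and Phong–Song–Sturm–Weinkove [PSSW]. The proof in [TZ15] uses a conic continuity path, its smooth approximation, and a family of twisted Kähler–Ricci flows. Li and Sun [LS] observed another route through Donaldson's openness theorem, which rests on conic Schauder theory [Do].

The simplest proof I know is that of Darvas and Rubinstein [DR, Theorem 2.12]. It also allows automorphisms, and it extends to singular settings [Da, DeR]. If coercivity fails, they use geodesic convexity to produce a second weak minimizer, which contradicts uniqueness. This deduction is short, but besides convexity it rests on four substantial results:

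1. the theory of the finite-energy space $(\mathcal E^1,d_1)$;
2. compactness of bounded minimizing sequences in that space [BBGZ, BBEGZ];
3. the theorem that finite-energy minimizers solve (1) and are regular, which uses the differentiability of the energy of envelopes and Kołodziej's estimate;
4. Berndtsson's uniqueness theorem, which is the equality case of convexity along nonsmooth geodesics [Be].

### What is new

We replace all four by a direct second-order estimate, Proposition 5. It says that for potentials of small energy relative to $\omega$,
$$F\ \ge\ \big(1-\mu/\Lambda-o(1)\big)\,J,$$
where $\Lambda>\mu$ is the first eigenvalue of $\omega$.

Small energy gives no pointwise control of $i\partial\bar\partial u$, so one cannot simply Taylor-expand the Monge–Ampère energy at $u$. Instead we bound that energy by its tangent planes at small *test functions*, where expansion is trivial. Optimizing over the test function recovers the sharp constant. The method also gives $F\ge\delta J$ with no additive constant when both functionals are based at $\omega$ (Theorem 6). Uniqueness thus becomes a corollary.

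The use of a geodesic to pass from bounded energy to large energy is taken from [DR]. The overall scheme, a spectral estimate near the extremal followed by a global step, goes back to Bianchi and Egnell [BE]. The three lemmas of Section 3 are essentially known, and we prove them so that no conic analysis has to be quoted.

## 2. Notation and quoted facts

Let $\nu=\omega^n/V$. This is a probability measure, and $\|\cdot\|$ denotes the $L^2(\nu)$ norm. Note that $\omega\ge a\omega_0$ for some $a>0$. By (1), the density of $\nu$ lies in $L^s(\omega_0^n)$ for some $s>1$. For real functions on $M^\circ$ put
$$\Delta f=\omega^{j\bar k}f_{j\bar k},\qquad Q(v,f)=\operatorname{Re}\int\omega^{j\bar k}v_jf_{\bar k}\,d\nu,\qquad Q(v)=Q(v,v).$$
Then $Q(v,f)=-\int v\,\Delta f\,d\nu$ for $f\in C_c^\infty(M^\circ)$.

Let $\mathcal P$ be the set of bounded functions $u$ such that $\phi+u$ is $\omega_0$-plurisubharmonic (psh). For $u\in\mathcal P$ put $\omega_u=\omega+i\partial\bar\partial u$ and
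$$E(u)=\frac1{(n+1)V}\sum_{k=0}^n\int u\,\omega_u^k\wedge\omega^{n-k},$$
$$J(u)=\int u\,d\nu-E(u),\qquad F(u)=-E(u)-\frac1\mu\log\int e^{-\mu u}d\nu.$$
Adding a constant to $u$ changes neither $J$ nor $F$. Let $E_0$ be the energy defined in the same way from $\omega_0$, so that $J_{\omega_0}(\psi)=V^{-1}\int\psi\,\omega_0^n-E_0(\psi)$.

Apart from the Rellich–Kondrachov theorem, we quote the following facts.

**(A) Energy identities** (see [GZ] and [Be, §2.4]). Bounded psh functions lie in $W^{1,2}_{\rm loc}$. Integration by parts gives $E_0(\phi+u)=E_0(\phi)+E(u)$ and $I_{\omega_0}\le(n+1)J_{\omega_0}$. For $u,w\in\mathcal P$ it also gives
$$E(u)\le E(w)+\frac1V\int(u-w)\,\omega_w^n,\tag{2}$$
$$J(u)=\frac1V\sum_{k=0}^{n-1}\frac{k+1}{n+1}\int i\partial u\wedge\bar\partial u\wedge\omega^k\wedge\omega_u^{n-1-k}\ \ge\ \frac{Q(u)}{n+1}.\tag{3}$$
The inequality in (3) keeps only the term $k=n-1$.

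**(B) Bounded geodesics** ([Be, §2.2, §2.4 and Theorem 1.1]). A bounded path $(w_t)_{0<t<1}$ is a *subgeodesic* if $\phi+w_{\operatorname{Re}\tau}$ is $\omega_0$-psh on $\{0<\operatorname{Re}\tau<1\}\times M$. Given $u\in\mathcal P$, let $u_t$ be the supremum of the subgeodesics with boundary values at most $0$ at $t=0$ and at most $u$ at $t=1$. Then $u_t$ is a subgeodesic, it is uniformly Lipschitz in $t$, and $u_0=0$, $u_1=u$. Moreover
$$E(u_t)=tE(u),\qquad F(u_t)\le tF(u).\tag{4}$$

The inequality is Berndtsson's complex Prékopa theorem: $-\log\int e^{-\Phi_t}$ is convex in $t$ for a psh family of possibly singular metrics $\Phi_t$ on $-K_M$. It applies to $e^{-\Phi_t}=e^{-\mu u_t}\nu$, whose curvature on the product is $\mu(\omega+i\partial\bar\partial u_{\operatorname{Re}\tau})+2\pi(1-\beta)[D]\ge0$. This theorem holds with or without vector fields, so by itself it cannot give coercivity. We do not use its equality case.

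**(C) Hörmander's lemma** ([Hö, 4.4.5]). If $h$ is psh on the unit ball of $\mathbb C^n$, $h(0)=0$ and $h<1$, then $\int_{|z|<1/2}e^{-h}\le C_n$.

**(D) The Bochner–Kodaira identity** (see [Dem, Chapters VII–VIII]). Let $g$ be a Kähler metric on $M^\circ$. Define $L^2$ norms of forms, and the adjoint $\bar\partial^*$, using the pointwise norm of $g$ and the measure $\nu$. For a smooth compactly supported $(0,1)$-form $\alpha$, let $X=g^{j\bar k}\alpha_{\bar k}\partial_j$. Then $\bar\partial^*\alpha=-\operatorname{div}_\nu X$ and
$$\|\bar\partial\alpha\|_g^2+\|\bar\partial^*\alpha\|^2=\|\bar\partial X\|_g^2+\mu\|X\|_\omega^2.\tag{5}$$
The last term is the curvature term. Indeed, if $\nu=e^{-\chi}dV_g$, then $\operatorname{Ric}g+i\partial\bar\partial\chi=\operatorname{Ric}\omega=\mu\omega$. If $g$ is complete, such forms $\alpha$ are dense in $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$ for the graph norm.

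## 3. Three standard lemmas

From now on the hypotheses of Theorem 1 are in force. Let $H$ be the Hilbert space of real $v\in W^{1,2}_{\rm loc}(M^\circ)$ with $\|v\|^2+Q(v)<\infty$. By (3), $\mathcal P\subset H$.

**Lemma 2.** *$C_c^\infty(M^\circ)$ is dense in $H$, and $H$ embeds compactly in $L^q(\nu)$ for some $q>2$.*

*Proof.* By a partition of unity we may work in one chart. Replacing $z_1$ by $\zeta=|z_1|^{\beta-1}z_1$ makes $\omega$ uniformly equivalent to the Euclidean metric.

To approximate $v\in H$, first truncate it so that it is bounded. Then multiply by the cutoff that is $0$ for $|\zeta|\le e^{-2k}$, is $1$ for $|\zeta|\ge e^{-k}$, and is affine in $\log|\zeta|$ in between. This cutoff has Dirichlet integral $O(1/k)$, so the products converge to $v$. Finally mollify. This proves density, and the Euclidean Rellich–Kondrachov theorem now gives the compact embedding. ∎

Define
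$$\Lambda=\inf\Big\{Q(v):\ v\in H,\ \int v\,d\nu=0,\ \|v\|=1\Big\}.$$
The next lemma is the conic Lichnerowicz–Matsushima theorem (compare [Do, JMR]). It is the only place where the hypothesis on vector fields enters. As in [Be, §3], we construct the vector field with an auxiliary Kähler metric. Taking that metric complete removes all boundary terms along $D$.

**Lemma 3.** $\Lambda>\mu$.

*Proof.* By Lemma 2 the infimum is attained at some $v$. Suppose that $Q(v)\le\mu$. Since $D$ is ample, $M^\circ$ is affine and carries a complete Kähler metric $g$. We use (D) for this metric.

Holomorphic $L^2$ functions extend across $D$, so those in $L^2(\nu)$ are constant. Hence $v\in(\ker\bar\partial)^\perp=\overline{\operatorname{im}\bar\partial^*}$. Projecting a $(0,1)$-form to $\ker\bar\partial$ does not change its image under $\bar\partial^*$. By the density statement in (D), there are therefore smooth compactly supported $\alpha_k$ with
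$$\bar\partial^*\alpha_k\to v,\qquad\bar\partial\alpha_k\to0.$$
Let $X_k$ be the corresponding vector fields. By (5) applied to $\alpha_k-\alpha_l$, both $X_k$ and $\bar\partial X_k$ are Cauchy sequences. The limit $X$ satisfies
$$\operatorname{div}_\nu X=-v\ \text{ on }M^\circ,\qquad\|\bar\partial X\|_g^2+\mu\|X\|_\omega^2=1.$$
On the other hand,
$$1=\lim\,\langle\bar\partial^*\alpha_k,v\rangle=\lim\int X_k(v)\,d\nu\le\|X\|_\omega\,Q(v)^{1/2}\le\sqrt\mu\,\|X\|_\omega.$$
So $\bar\partial X=0$ and $X\neq0$. Since $\omega\ge a\omega_0$, the field $X$ is square integrable for $\omega_0$ and extends holomorphically to $M$.

Near a point of $D=\{z_1=0\}$, equation (1) gives
$$-v=\operatorname{div}_\nu X=(\beta-1)\frac{X^1}{z_1}-\mu X(\phi)+\text{a smooth function}.$$
Both $v$ and $d\phi$ are locally square integrable for Lebesgue measure, hence so is $X^1/z_1$. This forces $X^1=0$ on $D$. Thus $X$ is tangent to $D$, a contradiction. ∎

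The last lemma is a form of Skoda's uniform integrability. The proof is the one used for Tian's $\alpha$-invariant [Ti87].

**Lemma 4.** *If $u_j\in\mathcal P$ and $u_j\to0$ in $L^1(\nu)$, then $\limsup_j\sup_Mu_j\le0$, and $e^{\mu|u_j|}\to1$ in $L^p(\nu)$ for every $p<\infty$.*

*Proof.* We also have $u_j\to0$ in $L^1(\omega_0^n)$. Locally $\omega=i\partial\bar\partial\rho$ with $\rho$ continuous, and $\rho+u_j$ is psh. The sub-mean value inequality gives
$$u_j(y)\le\operatorname{osc}_{B(y,r)}\rho+Cr^{-2n}\|u_j\|_{L^1}.$$
Letting $j\to\infty$ and then $r\to0$ proves the first claim.

Fix $p\geq1$ and $x\in M$, and put $\kappa=1/(3p)$. Choose a coordinate ball $B(x,5r)$ on which $\operatorname{osc}\rho<\kappa$. For large $j$ we have $u_j<\kappa$ everywhere, and $u_j(x_j)>-\kappa$ at some $x_j\in B(x,r)$. On $B(x_j,4r)$ the psh function
$$h=p\big[(\rho+u_j)-(\rho+u_j)(x_j)\big]$$
satisfies $h(x_j)=0$, $h<1$ and $-pu_j\le1-h$. By (C), $\int_{B(x,r)}e^{-pu_j}$ is bounded in $j$.

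Covering $M$ by finitely many such balls, we see that $e^{|u_j|}$ is bounded in every $L^p(\omega_0^n)$. By Hölder's inequality it is bounded in every $L^p(\nu)$. Since $u_j\to0$ in measure, the second claim follows. ∎

## 4. The local inequality

**Proposition 5.** *Let $0<c<1-\mu/\Lambda$. There is $\eta>0$ such that every $u\in\mathcal P$ with $J(u)\le\eta$ satisfies*
$$\sup_Mu-\int u\,d\nu\le1\qquad\text{and}\qquad F(u)\ge c\,J(u).$$

*Proof.* If $J(u)=0$, then $u$ is constant by (3) and there is nothing to prove. It therefore suffices to take a sequence $u_j\in\mathcal P$ with
$$\int u_j\,d\nu=0,\qquad J(u_j)=-E(u_j)=\varepsilon_j^2,\qquad 0<\varepsilon_j\to0,$$
and to show that both inequalities hold along a subsequence.

Put $v_j=u_j/\varepsilon_j$. By (3), $\Lambda\|v_j\|^2\le Q(v_j)\le n+1$. In particular $u_j\to0$ in $L^2(\nu)$, so Lemma 4 gives the first inequality for large $j$. By Lemma 2 we may assume that $v_j\to v$ weakly in $H$ and strongly in $L^q(\nu)$, where $q>2$. Clearly $\int v\,d\nu=0$.

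*Step 1: $Q(v)\le2$.* Fix a real $f\in C_c^\infty(M^\circ)$. For small $\varepsilon$ we have $\varepsilon f\in\mathcal P$ and, uniformly on $M$,
$$V^{-1}\omega_{\varepsilon f}^n=\big(1+\varepsilon\Delta f+O(\varepsilon^2)\big)\,\nu.$$
Since $\frac{d}{d\varepsilon}E(\varepsilon f)=V^{-1}\int f\,\omega_{\varepsilon f}^n$, it follows that
$$E(\varepsilon f)=\varepsilon\int f\,d\nu-\frac{\varepsilon^2}2Q(f)+O(\varepsilon^3).$$
Apply (2) with $u=u_j$ and $w=\varepsilon_jf$. As $v_j$ has mean zero and is bounded in $L^1(\nu)$, we obtain
$$\begin{aligned}
-\varepsilon_j^2=E(u_j)&\le E(\varepsilon_jf)+\varepsilon_j\int(v_j-f)(1+\varepsilon_j\Delta f)\,d\nu+O(\varepsilon_j^3)\\
&=\varepsilon_j^2\Big(\tfrac12Q(f)-Q(v_j,f)\Big)+O(\varepsilon_j^3).
\end{aligned}$$
Dividing by $\varepsilon_j^2$ and letting $j\to\infty$ gives
$$Q(v,f)-\tfrac12Q(f)\le1.$$
By Lemma 2 we may now let $f\to v$ in $H$. This yields $Q(v)\le2$, and hence $\|v\|^2\le2/\Lambda$.

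*Step 2: the exponential term.* We have $\log y\le y-1$ and $e^{-x}\le1-x+\frac12x^2e^{|x|}$. Since $\int u_j\,d\nu=0$, these give
$$\frac{F(u_j)}{J(u_j)}=1-\frac1{\mu\varepsilon_j^2}\log\int e^{-\mu u_j}d\nu\ \ge\ 1-\frac\mu2\int v_j^2\,e^{\mu|u_j|}\,d\nu.$$
Now $v_j^2\to v^2$ in $L^{q/2}(\nu)$, and $e^{\mu|u_j|}\to1$ in the dual space by Lemma 4. So the right-hand side tends to
$$1-\frac\mu2\|v\|^2\ \ge\ 1-\frac\mu\Lambda\ >\ c.\qquad∎$$

## 5. The global inequality

Take $c$ and $\eta$ from Proposition 5, and put $\delta_0=c\eta/(1+\eta)$.

**Theorem 6.** *Every $u\in\mathcal P$ satisfies*
$$F(u)\ge\delta_0J(u)\qquad\text{and}\qquad F(u)\ge\delta_0\big(\sup_Mu-E(u)\big)-c\eta.$$

*Proof.* Normalize $\sup u=0$, so that $J(u)\le-E(u)$.

Suppose first that $J(u)\le\eta$. Proposition 5 gives $F(u)\ge cJ(u)\ge0$ and $-E(u)=J(u)-\int u\,d\nu\le\eta+1$. Both claims follow.

Suppose now that $J(u)>\eta$, and let $u_t$ be the geodesic in (B). Since $u\le0$, the constant path $u$ competes in the supremum defining $u_t$. Hence $u_t\ge u$, and so $\sup u_t\ge0$.

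By continuity there is $t\in(0,1)$ with $J(u_t)=\eta$. Applying (4), and Proposition 5 to $u_t$, we get
$$tF(u)\ge F(u_t)\ge c\eta,\qquad -tE(u)=J(u_t)-\int u_t\,d\nu\le\eta+1.$$
Therefore $F(u)\ge-\delta_0E(u)\ge\delta_0J(u)$. ∎

**Proof of Theorem 1.** Add a constant to $\psi$ so that $u=\psi-\phi\in\mathcal P$ has $\sup u=0$. By (1) and (A),
$$F_{\omega_0,\mu}(\psi)=F(u)-E_0(\phi).\tag{6}$$
Since $\psi\le\sup\phi$, (A) also gives
$$\frac{I_{\omega_0}(\psi)}{n+1}\le J_{\omega_0}(\psi)=\frac1V\int\psi\,\omega_0^n-E_0(\psi)\le\sup\phi-E_0(\phi)-E(u).$$
The second inequality of Theorem 6 now yields
$$F_{\omega_0,\mu}(\psi)\ge\frac{\delta_0}{n+1}\,I_{\omega_0}(\psi)-C,$$
where $C=c\eta+E_0(\phi)+\delta_0\big(\sup\phi-E_0(\phi)\big)$ does not depend on $\psi$. ∎

## 6. Remarks

1. **Uniqueness.** Let $\omega_u$ be a second conic Kähler–Einstein metric of the same angle. By Theorem 6 and (6), applied to each of the two metrics, both potentials minimize $F_{\omega_0,\mu}$ among bounded $\omega_0$-psh functions. Hence $0=F(u)\ge\delta_0J(u)$, and $u$ is constant.

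2. **The local constant is sharp.** For nonzero $f\in C_c^\infty(M^\circ)$, the ratio $F(\varepsilon f)/J(\varepsilon f)$ tends to $1-\mu\operatorname{Var}_\nu(f)/Q(f)$ as $\varepsilon\to0$. By Lemma 2, the infimum of these limits is $1-\mu/\Lambda$. The number $\eta$ comes from compactness and is not explicit.

3. **The smooth case.** Take $D=\emptyset$, $\mu=1$ and $g=\omega$. Then Lemmas 2 and 3 are the classical theorems of Rellich and of Lichnerowicz–Matsushima. Lemma 4 and Sections 4–5 prove the Moser–Trudinger inequality of [Ti97, TZ00, PSSW] for Kähler–Einstein Fano manifolds without holomorphic vector fields.
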